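\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textheight=25cm,textwidth=16cm]{geometry}

\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\newtheorem{example}{Example}

\def\BF#1{{\boldmath\bf #1}}
\def\F{\mathbb{F}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}

\title{Almost universal Boolean networks\\ and the number of interaction graphs they miss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A system with $n$ components on an alphabet $Q$ of size $q$ is a map $f:Q^n\to Q^n$. Its interaction graph has an arc from $u$ to $v$ when $f_v$ depends on $x_u$. A digraph {\em produces} $f$ if it is the interaction graph of some system isomorphic to $f$. Bridoux, Picard Marchetto and Richard showed that, for $q\geq 3$, a single system can be produced by almost all digraphs, and they left the Boolean case open. We settle this case and find the order of the error term: the least possible proportion of $n$-vertex digraphs that fail to produce a given Boolean network is $2^{-\Theta(n^{3/2})}$. The upper bound holds for every alphabet, and the proportion drops to $2^{-\Theta(n^2)}$ when $q$ is composite. The construction lets the unwanted arcs act only on configurations that are never reached, while keeping an exact count of the pre-images.
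\end{abstract}

\section{Introduction}

Let $Q=\{0,\dots,q-1\}$ with $q\geq 2$, and consider a map $f:Q^n\to Q^n$,
\[
x=(x_1,\dots,x_n)\mapsto f(x)=(f_1(x),\dots,f_n(x)).
\]
We call $f$ a {\em system} with $n$ components on $q$ letters, and a {\em Boolean network} when $q=2$. The elements of $Q^n$ are its {\em configurations}. These maps have been used to model gene regulation since the work of Kauffman and Thomas \cite{K69,T73}.

\smallskip
The \BF{interaction graph of $f$} is the digraph on $V=\{1,\dots,n\}$ with an arc from $u$ to $v$ whenever $f_v$ depends on $x_u$. Loops are allowed, so there are $2^{n^2}$ digraphs on $V$. In applications this digraph is usually better known than $f$, and much work has gone into deducing dynamical properties from it; see \cite{G20} for a survey. Most of these properties, such as the number of fixed points, the periods or the transient length, are invariant under isomorphism. Here two maps $f$ and $h$ are {\em isomorphic} if $\pi\circ f=h\circ\pi$ for some bijection $\pi$.

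\smallskip
This led Bridoux, Perrot, Picard Marchetto and Richard \cite{BPPR23,BPR24} to ask: {\em how many interaction graphs are compatible with one and the same dynamics?} Say that a digraph \BF{$G$ produces $f$} if $G$ is the interaction graph of a system $h:Q^n\to Q^n$ isomorphic to $f$. Let $\gamma_q(n)$ be the largest number of digraphs on $V$ that produce a common system on $q$ letters, and let
\[
\eta_q(n)=1-\gamma_q(n)/2^{n^2}
\]
be the proportion of digraphs missed by the best system. If $\eta_q(n)\to 0$, one says that \BF{almost universal} systems exist on $q$ letters. The following is known.

\begin{theorem}[Bridoux, Picard Marchetto and Richard \cite{BPR24}]\label{thm:known}~
\begin{itemize}
\item[{\em (a)}] If $q\geq 3$, some system is produced by every Hamiltonian digraph on $V$. Hence $\eta_q(n)\to 0$.
\item[{\em (b)}] For large $n$, we have $(1-o(1))\,2^{(n-1)^2}\leq\gamma_2(n)\leq 2^{n^2}-2^{n^2/2}$.
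\end{itemize}
\end{theorem}

The lower bound in (b) accounts for an exponentially small fraction of the digraphs, and the existence of almost universal Boolean networks is left open in \cite{BPR24}.

\subsection{Almost universal systems}

Our main result answers this question and gives the order of magnitude of $\log\eta_2(n)$.

\begin{theorem}\label{thm:boolean}
Almost universal Boolean networks exist. More precisely,
\[
\eta_2(n)=2^{-\Theta(n^{3/2})}.
\]
\end{theorem}

Both inequalities of Theorem~\ref{thm:known}(b) are thereby improved. The method also gives new bounds on larger alphabets. Theorem~\ref{thm:known}(a) cannot bound $\eta_q(n)$ by less than $2^{-n}$, which is the proportion of digraphs in which vertex $1$ is a source. The true value is much smaller.

\begin{theorem}\label{thm:alphabets}
If $q$ is prime then $\eta_q(n)\leq 2^{-\Omega(n^{3/2})}$, and if $q$ is composite then $\eta_q(n)=2^{-\Theta(n^2)}$.
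\end{theorem}

The order of $\log\eta_q(n)$ thus remains undetermined only for odd primes.

\begin{question}
Is $\eta_q(n)=2^{-\Theta(n^2)}$ when $q$ is an odd prime?
\end{question}

\subsection{Typical digraphs and convergence toward a prescribed dynamics}

The upper bounds on $\eta_q(n)$ come from a deterministic statement. Call a set $Z\subseteq V$ \BF{exceptional} in $G$ if, for all $u,v_1,\dots,v_4\in V\setminus Z$, not necessarily distinct, at least $n/40$ vertices are out-neighbors of $u$ and in-neighbors of each $v_i$. Nothing is asked of the neighborhoods of the vertices in $Z$. We say that $G$ is \BF{$m$-typical} if it has an exceptional set of size at most $m$.

\begin{theorem}\label{thm:typical}
Let $n$ be large enough.
\begin{itemize}
\item[{\em (a)}] If $q$ is composite, some system $f$ on $q$ letters, with $f^2$ constant, is produced by every $\lfloor n/160\rfloor$-typical digraph on $V$.
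\item[{\em (b)}] If $q$ is prime, some system on $q$ letters is produced by every $\lfloor\sqrt n/100\rfloor$-typical digraph on $V$.
\end{itemize}
\end{theorem}

The starting point is an idea of Richard \cite{R19}, which builds on \cite{GR16}. Given a system on a spanning subgraph $H$ of $G$, he adds levels to the components and lets the arcs of $G$ outside $H$ act only at these new levels, which the dynamics leaves at once. The resulting system has interaction graph $G$ and converges toward the system on $H$.

\smallskip
Three things must be added to this idea. First, a Boolean component has no level to spare. We use spare {\em configurations} instead, namely those with at least three non-zero entries in a large set of components. Second, convergence does not determine the isomorphism class, so the number of pre-images of each configuration must be made independent of $G$. Third, the arcs entering some exceptional vertices cannot be hidden at all. We let these vertices run a linear map, and we choose the system on $H$ so as to complete this map into one fixed dynamics. For $m$ exceptional vertices, the completion takes $O(m^2)$ components. In the Boolean case this quadratic cost cannot be avoided.

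\begin{theorem}\label{thm:paths}
For every Boolean network $f$ with $n\geq 2$ components, there is $1\leq j\leq\lceil\sqrt{2n}\,\rceil$ such that no digraph having the $j$-vertex directed path as a connected component produces $f$.
\end{theorem}

To deduce the announced bounds, we only need to count the typical digraphs.

\begin{lemma}\label{lem:random}
Let $n\geq 100$ and $0\leq m\leq n/20$. The proportion of digraphs on $V$ that are not $m$-typical is at most $(n^5e^{-n/51200})^{\lfloor m/5\rfloor+1}$.
\end{lemma}

\begin{proof}[{\bf Proof}]
Say that $w$ {\em serves} the tuple $(u,v_1,\dots,v_4)$ if it is an out-neighbor of $u$ and an in-neighbor of each $v_i$. Call the tuple {\em poor} if fewer than $n/40$ vertices serve it. Let $k=\lfloor m/5\rfloor+1$. If $G$ is not $m$-typical, every set of at most $m$ vertices misses some poor tuple, so we can greedily find $k$ vertex-disjoint poor tuples.

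\smallskip
Fix $k$ vertex-disjoint tuples; there are at most $n^{5k}$ choices. They cover at most $m+5\leq n/10$ vertices. In a uniformly random digraph, an uncovered vertex serves a given tuple with probability at least $1/32$. These events involve distinct arcs, so they are independent, and there are at most $kn$ of them. On average at least $9kn/320$ occur, whereas fewer than $8kn/320$ occur if all the tuples are poor. By Hoeffding's inequality \cite{H63}, this has probability at most $\exp(-2kn/320^2)=e^{-kn/51200}$.
\end{proof}

\begin{proof}[{\bf Proof of Theorems~\ref{thm:boolean} and \ref{thm:alphabets}}]
The upper bounds on $\eta_q(n)$ follow from Theorem~\ref{thm:typical} and Lemma~\ref{lem:random}. We always have $\eta_q(n)\geq 2^{-n^2}$, because the digraph without arcs produces only constant systems, which no other digraph produces. Finally, the path $1\to\cdots\to j$ is a connected component of $2^{(n-j)^2}$ digraphs on $V$, so Theorem~\ref{thm:paths} gives $\eta_2(n)\geq 2^{-2n\lceil\sqrt{2n}\,\rceil}$.
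\end{proof}

Section~\ref{sec:nilpotent} builds the nilpotent system that hides the arcs and proves Theorem~\ref{thm:typical}(a). This system is used again in Section~\ref{sec:convergence} to prove Theorem~\ref{thm:typical}(b). Section~\ref{sec:paths} contains the proof of Theorem~\ref{thm:paths}.

\section{Nilpotent systems}\label{sec:nilpotent}

We write $N(v)$ for the set of in-neighbors of $v$ in $G$, and $N(X)=\bigcup_{v\in X}N(v)$. The restriction of a configuration $x$ to $X\subseteq V$ is $x_X$, and $\one_X$ is the configuration equal to $1$ on $X$ and to $0$ elsewhere. The product of two maps is $(f\times g)(x,y)=(f(x),g(y))$. Probabilities refer to a uniformly random configuration $x$. In this section and the next, $n$ is larger than a suitable absolute constant.

\smallskip
Let $\theta$ be a map from a finite non-empty set $U$ to itself, and let $\delta>0$. A system $h:Q^n\to Q^n$ is a \BF{$\delta$-expansion of $\theta$} if there are pairwise distinct configurations $\langle u,k\rangle$, for $u\in U$ and $0\leq k\leq n$, such that
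\[
h(\langle u,k\rangle)=\langle\theta(u),0\rangle
\qquad\text{and}\qquad
\Pr\big[h(x)=\langle u,k\rangle\big]=
\begin{cases}
\delta/|U|&\text{if }k\geq 1,\\
(1-n\delta)/|U|&\text{if }k=0.
\end{cases}
\]
These probabilities sum to one. So every image of $h$ is of the form $\langle u,k\rangle$, and $h$ reaches a copy of $\theta$ in two steps. The next lemma adapts a criterion given in \cite{BPR24} for systems with a constant square.

\begin{lemma}\label{lem:iso}
If $h,h':Q^n\to Q^n$ are $\delta$-expansions of isomorphic maps, then they are isomorphic.
\end{lemma}

\begin{proof}[{\bf Proof}]
Let $Y$ and $Y'$ be the sets of configurations $\langle u,k\rangle$ for $h$ and $h'$. The given isomorphism induces a bijection $\pi:Y\to Y'$ such that $\pi(h(y))=h'(\pi(y))$ and $|h^{-1}(y)|=|h'^{-1}(\pi(y))|$ for all $y\in Y$. By the first property, $y$ has as many pre-images in $Y$ as $\pi(y)$ has in $Y'$. Hence $h^{-1}(y)\setminus Y$ and $h'^{-1}(\pi(y))\setminus Y'$ have the same size. As $y$ ranges over $Y$, these sets partition $Q^n\setminus Y$ and $Q^n\setminus Y'$. Any bijections between corresponding sets extend $\pi$ to an isomorphism.
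\end{proof}

A \BF{frame} of $G$ is a triple $(Z,W,C)$ of sets of vertices such that
\[
Z\text{ is exceptional},\qquad Z\subseteq W,\qquad C\cap W=\emptyset,\qquad |V\setminus C|\leq n/80.
\]
The \BF{marks} of the frame are the singletons $\{v\}$ with $v\notin Z$, together with $|W|$ arbitrarily chosen two-element subsets of $C$. A mark is {\em outer} if it is disjoint from $W$. There are at most $2n$ marks. The pairs are included so that the number of outer marks is exactly $n$, whatever the size of $W$.

\smallskip
For a mark $T$, let $N_T=\bigcap_{v\in T}N(v)$. Two marks contain at most four vertices, none of them in $Z$. Thus
\begin{equation}\tag{$*$}\label{eq:common}
|N_T\cap N_{T'}\cap C|\geq n/80\qquad\text{for all marks $T$ and $T'$, distinct or not.}
\end{equation}
From now on we set
\[
t=\lceil 320\ln(2n^2)\rceil\qquad\text{and}\qquad s=2t+4.
\]

\begin{lemma}\label{lem:marks}
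One can give each mark $T$ a set $D_T\subseteq N_T\cap C$ of size $s-1$ and a word $a^T\in\{0,1\}^{D_T}$ with at least three $1$s, in such a way that, for $T\neq T'$, the words $a^T$ and $a^{T'}$ differ on at least two vertices of $D_T\cap D_{T'}$.
\end{lemma}

\begin{proof}[{\bf Proof}]
We start with empty sets $D_T$ and run two phases of at most $t$ rounds. Each round uses one new vertex of $C$. At the start of a phase, all pairs of distinct marks are declared {\em open}.

\smallskip
Consider a round. Since $2t\leq n/160$, inequality (\ref{eq:common}) shows that each open pair $\{T,T'\}$ has at least $n/160$ unused vertices in $N_T\cap N_{T'}\cap C$. So some unused $w\in C$ lies in $N_T\cap N_{T'}$ for at least a fraction $1/160$ of the open pairs. Add $w$ to $D_T$ for every $T$ with $w\in N_T$. Choose the bits $a^T_w$ so that at least half of these pairs receive different bits; a random choice achieves this on average. The pairs that receive different bits are no longer open.

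\smallskip
Since $2n^2(1-1/320)^t<1$, no pair is open after $t$ rounds. Hence each phase provides one difference for each pair. At the end we have $|D_T|\leq 2t$, and we bring $D_T$ to size $2t+3$ by adding vertices of $N_T\cap C$ that carry the bit $1$.
\end{proof}

Given $r\geq 2$ and a mark $T$, let $E_T$ be the set of $x\in\{0,\dots,r-1\}^n$ such that
\[
x_{D_T}=a^T\qquad\text{and}\qquad\sum_{w\in N_T\setminus D_T}x_w\equiv 0\pmod r.
\]
These sets are pairwise disjoint by Lemma~\ref{lem:marks}. The \BF{marking system} of the frame, on $r$ letters, is
\[
\eps(x)=
\begin{cases}
\one_T&\text{if $x\in E_T$ for a mark $T$,}\\
0&\text{otherwise.}
\end{cases}
\]
It has the following properties:
\begin{enumerate}
\item[(1)] $\Pr[\eps(x)=\one_T]=r^{-s}$ for every mark $T$,
\item[(2)] $\eps(x)=0$ whenever $x_C$ has at most two non-zero entries,
\item[(3)] $\eps_v=0$ for $v\in Z$, and for $v\notin Z$ the function $\eps_v$ depends on $x_w$ if and only if $w\in N(v)$.
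\end{enumerate}
Property (1) holds because $N_T\setminus D_T\neq\emptyset$, and (2) holds because each $a^T$ has at least three $1$s. For (3), no mark meets $Z$, and $N_T\subseteq N(v)$ whenever $v\in T$. So it remains to show that $\eps_v$ depends on $x_w$ when $v\notin Z$ and $w\in N(v)$. Take $x\in E_{\{v\}}$ and change $x_w$. The new configuration is not in $E_{\{v\}}$. It is in no other $E_T$ either, since $x$ disagrees with $a^T$ on at least two vertices. Thus $\eps_v$ goes from $1$ to $0$.

\begin{example}
{\em Let $G$ be $0$-typical, and take the frame $(\emptyset,\emptyset,V)$ with $r=2$. Then $\eps$ is a Boolean network with interaction graph $G$, and $\eps^2=0$. Its images are $0$ and the $n$ unit vectors, and each unit vector has $2^{n-s}$ pre-images. So $\eps$ is a $2^{-s}$-expansion of the map on one point. By Lemmas~\ref{lem:random} and \ref{lem:iso}, this already proves that almost universal Boolean networks exist.}
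\end{example}

\begin{remark}
{\em No nilpotent Boolean network, that is, one with a constant iterate, reaches the bound of Theorem~\ref{thm:boolean}. Indeed, a proportion $2^{-n}$ of the digraphs satisfy $N(1)=\{1\}$, and then the first component is permuted at each step.}
\end{remark}

To handle exceptional vertices, we add the marking system to a map whose image is uniformly distributed. Given a prime $p\leq q$, we identify $\{0,\dots,p-1\}$ with the field $\F_p$, and $\F_p^W$ with the set of configurations of $\F_p^n$ that vanish outside $W$.

\begin{lemma}\label{lem:sum}
Let $(Z,W,C)$ be a frame. Let $U$ be a subspace of $\F_p^W$ containing $\one_{\{v\}}$ for every $v\in W\setminus Z$, and let $\theta:U\to U$. Let $\psi:Q^n\to U$, and let $\xi$ be a map on $Q^n$ each of whose values is $0$ or $\one_T$ for a mark $T$. Let $h=\psi+\xi$, computed in $\F_p^n$. Suppose that, for all $u\in U$,
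\begin{itemize}
\item[{\em (i)}] $\Pr[\psi(x)=u]=1/|U|$, and $\Pr[\psi(x)=u\text{ and }\xi(x)=\one_T]=\delta/|U|$ for every mark $T$,
\item[{\em (ii)}] $h(u)=h(u+\one_T)=\theta(u)$ for every outer mark $T$.
\end{itemize}
Then $h$ is a $\delta$-expansion of $\theta$.
\end{lemma}

\begin{proof}[{\bf Proof}]
Let $T_1,\dots,T_n$ be the outer marks, let $T_0=\emptyset$, and set $\langle u,k\rangle=u+\one_{T_k}$. These configurations are distinct, and by (ii) only the probabilities need checking. For $k\geq 1$, we have $h(x)=\langle u,k\rangle$ exactly when $\psi(x)=u$ and $\xi(x)=\one_{T_k}$, which has probability $\delta/|U|$.

\smallskip
Let $a=|W\setminus Z|$. We have $h(x)=\langle u,0\rangle$ in two situations. Either $\psi(x)=u$ and $\xi(x)=0$, which has probability $(1-(n+a)\delta)/|U|$. Or $\psi(x)=u-\one_{\{v\}}$ and $\xi(x)=\one_{\{v\}}$ for some $v\in W\setminus Z$, which has probability $a\delta/|U|$ because $u-\one_{\{v\}}\in U$. The total is $(1-n\delta)/|U|$.
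\end{proof}

When $q$ is composite, each letter can be split into a part that is read and a part that is written, as in the universal systems of \cite{BPR24}. This makes the first half of Theorem~\ref{thm:typical} short.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:typical}(a)}]
Write $q=pr$, where $p$ is the least prime factor of $q$, so that $p\leq r$. Write each letter as $a=r\lambda(a)+\rho(a)$ with $0\leq\lambda(a)<p$ and $0\leq\rho(a)<r$, and apply $\lambda$ and $\rho$ to configurations entry by entry. Then $\lambda(x)$ and $\rho(x)$ are independent and uniformly distributed.

\smallskip
Let $m=\lfloor n/160\rfloor$, and let $G$ have an exceptional set $Z$ of size at most $m$. Let $M$ be the $Z\times V$ matrix over $\F_p$ with $M_{vw}=1$ if $w\in N(v)$ and $M_{vw}=0$ otherwise. Let $d\leq m$ be its rank, and let $J$ be a set of $d$ vertices whose columns span its image. Choose a set $A$ of $m-d$ vertices outside $Z$. These vertices have in-degree at least $n/40>m$, so we can choose distinct vertices $w_v\in N(v)\setminus J$ for $v\in A$.

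\smallskip
Let $W=Z\cup A$ and $C=V\setminus W$. Since $|W|\leq 2m\leq n/80$, the triple $(Z,W,C)$ is a frame. Let $\eps$ be its marking system on $r$ letters. Let $U$ be the space of $u\in\F_p^W$ such that $u_Z$ is in the image of $M$; it has $p^m$ elements. Define $\psi:Q^n\to U$ and $h$ by
\[
\psi_Z(x)=M\lambda(x),\qquad \psi_v(x)=\lambda(x_{w_v})\quad(v\in A),\qquad h(x)=\psi(x)+\eps(\rho(x)).
\]

Each $h_v$ depends only on in-neighbors of $v$. It depends on all of them: this is clear for $v\in Z$, and for $v\notin Z$ it follows from (3), since $h=\eps$ on $\{0,\dots,r-1\}^n$. So $G$ is the interaction graph of $h$.

\smallskip
The vector $\psi_A(x)$ is uniform and is determined by $x_{V\setminus J}$. Given $x_{V\setminus J}$, the vector $\psi_Z(x)$ is uniform on the image of $M$. So $\psi(x)$ is uniform on $U$. It is also independent of $\rho(x)$, and (1) gives condition (i) of Lemma~\ref{lem:sum} with $\xi=\eps\circ\rho$ and $\delta=r^{-s}$. If $x\in\F_p^n$ then $\lambda(x)=0$ and $\rho(x)=x$, so (2) gives condition (ii) with $\theta=0$.

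\smallskip
Thus $h$ is an $r^{-s}$-expansion of a constant map on $p^m$ points. In particular $h^2$ is constant, and by Lemma~\ref{lem:iso} the isomorphism class of $h$ does not depend on $G$.
\end{proof}

\section{Convergence toward a prescribed dynamics}\label{sec:convergence}

In this section $q$ is prime and $Q=\F_q$. A digraph is \BF{thin} if it has no loop and its vertices can be ordered so that each one has at most one earlier in-neighbor and at most one earlier out-neighbor. Theorem~\ref{thm:typical}(b) rests on the following lemma, which completes all small linear maps into the same dynamics.

\begin{lemma}\label{lem:completion}
For every $m\geq 51$ there is a map $\theta_m$ with the following property. For every linear map $L$ of rank at most $m$ from an $\F_q$-space of dimension at most $m^2$ to itself, there is a system $\kappa$ on $q$ letters, with at most $16m^2$ components and a thin interaction graph, such that $L\times\kappa$ is isomorphic to $\theta_m$.
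\end{lemma}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:typical}(b), assuming Lemma~\ref{lem:completion}}]
Let
\[
m=\lfloor\sqrt n/100\rfloor,\qquad \ell=\lceil\log_2n\rceil+1,\qquad b=\ell+6.
\]
Since $n$ is large, $m\geq\max(51,b+1)$. Let $G$ have an exceptional set $Z$ of size at most $m$. By Lemma~\ref{lem:iso}, it is enough to find a $q^{-s}$-expansion of $\theta_m$ whose interaction graph is $G$.

\smallskip
\BF{Step 1: the exceptional vertices.} Let $B\subseteq Z$ be maximal, for inclusion, subject to $|N(B)\setminus Z|\leq b|B|$; the empty set satisfies this inequality. Let $W_0=Z\cup N(B)$, so that $|W_0|\leq(b+1)m\leq m^2$. For every non-empty $X\subseteq Z\setminus B$, maximality gives
\[
|N(X)\setminus W_0|=|N(B\cup X)\setminus Z|-|N(B)\setminus Z|>b|X|.
\]
By Hall's marriage theorem, applied to $b$ copies of each vertex of $Z\setminus B$, these vertices $v$ have pairwise disjoint subsets of $N(v)\setminus W_0$ of size $b$. Split the subset of $v$ into a set $I_v$ of size $\ell$ and two triples $S_v$ and $S'_v$.

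\smallskip
Let $\Lambda:Q^{W_0}\to Q^{W_0}$ be the linear map
\[
\Lambda_v(y)=
\begin{cases}
\sum_{w\in N(v)}y_w&\text{if }v\in B,\\
0&\text{otherwise.}
\end{cases}
\]
Let $U_0$ be the space of $y\in Q^{W_0}$ such that $y_B$ is in the image of $\Lambda_B$. It contains the image of $\Lambda$. So $\Lambda$ restricts to a linear map $L:U_0\to U_0$, of rank at most $|B|\leq m$. Let $\kappa$ be given by Lemma~\ref{lem:completion} for this map.

\smallskip
\BF{Step 2: the frame.} We embed the interaction graph of $\kappa$ in $G$ as a subgraph, not necessarily induced, taking its vertices in the order that shows it is thin. Each new vertex must be an out-neighbor of at most one vertex already placed, and an in-neighbor of at most one. As these lie outside $Z$, there are at least $n/40$ candidates, and we take one that has not been used, here or in Step~1. Let $W_1$ be the vertex set of this copy, and let $W=W_0\cup W_1$. Then, for each $v\in W\setminus Z$ in turn, we choose a triple $S_v\subseteq N(v)$ of unused vertices.

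\smallskip
We have $|W|\leq 17m^2$, so at most $4|W|+bm\leq 69m^2\leq n/80$ vertices are ever used. Hence all these choices are possible. Moreover, if $C$ is the set of unused vertices, then $(Z,W,C)$ is a frame. Let $\eps$ be its marking system on $q$ letters.

\smallskip
Regard $\kappa$ as a map on $Q^{W_1}$, and set
\[
g=\Lambda\times\kappa:Q^W\to Q^W,\qquad U=U_0\times Q^{W_1}.
\]
Each $g_v$ depends only on in-neighbors of $v$. The restriction of $g$ to $U$ is $L\times\kappa$, which is isomorphic to $\theta_m$. The space $U$ contains $\one_{\{v\}}$ for every $v\in W\setminus B$.

\smallskip
\BF{Step 3: the system.} Since $q^2\geq 4$, there is a map $\varphi:Q^3\to Q$ that takes each value $q^2$ times and vanishes at $0$ and at the three unit vectors. For $q=2$ it is the majority function.

\smallskip
For $v\in Z\setminus B$, we use $x_{I_v}$ as an {\em address}, which selects at most one further in-neighbor to be read. Choose a surjection
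\[
\mu_v:Q^{I_v}\to(N(v)\setminus I_v)\cup\{\bot\}
\]
that takes the value $\bot$ at $0$, at the unit vectors, and at the $\ell$ words obtained from the all-one word by replacing one entry with $0$, but not at the all-one word itself. This is possible because $q^\ell\geq 2n\geq n+2\ell+1$. With the convention $x_\bot=0$, define $\psi:Q^n\to U$ by
\[
\psi_v(x)=
\begin{cases}
g_v(x_W)&\text{if }v\in B,\\
\varphi(x_{S_v})+\varphi(x_{S'_v})+x_{\mu_v(x_{I_v})}&\text{if }v\in Z\setminus B,\\
g_v(x_W)+\varphi(x_{S_v})&\text{if }v\in W\setminus Z,\\
0&\text{if }v\notin W,
\end{cases}
\]
and let $h=\psi+\eps$.

\smallskip
\BF{Step 4: the interaction graph of $h$ is $G$.} Each $h_v$ depends only on in-neighbors of $v$. Let $w\in N(v)$; we show that $h_v$ depends on $x_w$.
\begin{itemize}
\item
If $v\in B$, then $h_v$ is the sum of the entries in $N(v)$, and there is nothing to prove.
\item
If $v\in Z\setminus B$, then $h_v=\psi_v$. Let $\Phi=\varphi(x_{S_v})+\varphi(x_{S'_v})$. Suppose that $w\notin I_v$. Then one address gives the function $\Phi$ and another gives $\Phi+x_w$, and at least one of these depends on $x_w$. Suppose that $w\in I_v$. Then the all-one address gives $\Phi+x_{w'}$ for some $w'\notin I_v$, and setting $x_w$ to $0$ gives the different function $\Phi$.
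\item
If $v\notin Z$, then $\eps_v$ depends on $x_w$ by (3). So does $h_v$, unless $\psi_v$ also depends on $x_w$. In that case $w\notin C$, because $\psi_v$ does not depend on $x_C$. For the same reason, the dependence of $\psi_v$ on $x_w$ shows on configurations with $x_C=0$, where $h_v=\psi_v$ by (2).
\end{itemize}

\smallskip
\BF{Step 5: $h$ is an expansion.} We apply Lemma~\ref{lem:sum} with $\xi=\eps$, $\delta=q^{-s}$ and $\theta=L\times\kappa$.

\smallskip
For condition (ii), let $x=u$ or $x=u+\one_T$, where $u\in U$ and $T$ is an outer mark. The marks of size two lie in $C$. So the restriction of $x$ to any of the sets $I_v$, $S_v$, $S'_v$ is zero or a unit vector. Since $g_v=0$ on $Z\setminus B$, we get $\psi(x)=g(u)$, and $\eps(x)=0$ by (2).

\smallskip
For condition (i), we fix all the addresses $x_{I_v}$ and prove the two equalities conditionally on them. Each $v\in Z\setminus B$ now selects at most one vertex. We claim that
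\begin{equation}\tag{$**$}\label{eq:uniform}
\text{\em for every value of $x_C$, the vector $\psi(x)$ is uniform on $U$.}
\end{equation}
Reveal $x_W$ first. This determines $\psi_B(x)$, which is uniform on the image of $\Lambda_B$ by linearity. Next reveal the triples of the vertices in $W\setminus Z$. This determines $\psi_{W\setminus Z}(x)$, which is uniform whatever $x_W$ is. Only the triples of the vertices in $Z\setminus B$ remain random. We show, by induction on $|X|$, that $\psi_X(x)$ is then uniform on $Q^X$ for every $X\subseteq Z\setminus B$.

\smallskip
Let $X\neq\emptyset$. Its vertices own $2|X|$ disjoint triples and select at most $|X|$ vertices. So some $v\in X$ owns a triple $S$ that contains none of these selected vertices. Then neither $\psi_{X\setminus\{v\}}(x)$ nor $\psi_v(x)-\varphi(x_S)$ depends on $x_S$. Hence $\psi_v(x)$ is uniform and independent of $\psi_{X\setminus\{v\}}(x)$. This completes the induction and proves (\ref{eq:uniform}).

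\smallskip
The first equality of (i) follows. Now let $T$ be a mark and $u\in U$. Since $D_T\subseteq C$, we get from (\ref{eq:uniform}) that the event
\[
\psi(x)=u\quad\text{and}\quad x_{D_T}=a^T
\]
has probability $q^{1-s}/|U|$. By (\ref{eq:common}), and since $s+m\leq n/80$, some $z\in(N_T\cap C)\setminus D_T$ is not selected. The above event does not depend on $x_z$. Whatever the other entries are, exactly one value of $x_z$ makes the sum over $N_T\setminus D_T$ vanish. Therefore $\Pr[\psi(x)=u\text{ and }x\in E_T]=q^{-s}/|U|$, which is the second equality of (i).

\smallskip
So $h$ is a $q^{-s}$-expansion of $L\times\kappa$, and hence of $\theta_m$.
\end{proof}

It remains to prove the lemma. The \BF{shift} of length $j$ is the linear system
\[
\sigma_j:Q^j\to Q^j,\qquad \sigma_j(x_1,\dots,x_j)=(0,x_1,\dots,x_{j-1}).
\]
Its interaction graph is the $j$-vertex path. The nilpotent part of $L$ will be completed with shifts. Its invertible part will be absorbed by a clock, made from a feedback shift register in the classical way \cite{G67}.

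\begin{proof}[{\bf Proof of Lemma~\ref{lem:completion}}]
Let $K$ be the order of the group $\mathrm{GL}_{m+2}(\F_q)$. Let $k=(m+2)^2$, so that $K\leq q^k$, and let $\beta=2k+3$.

\smallskip
\BF{Step 1: a clock.} For $0\leq i<K$, let $i_1,\dots,i_k$ be the digits of $i$ in base $q$, and form the block
\[
1\,1\,0\,i_1\,0\,i_2\,0\cdots i_k\,0,
\]
of length $\beta$. Concatenate the $K$ blocks and repeat the result periodically. Two consecutive $1$s occur only at the start of a block. In any window of $2\beta$ letters, the first occurrence of $11$ starts a complete block, so the window determines its position modulo $K\beta$. Thus the windows form a cycle of length $K\beta$ in the de Bruijn digraph, which has vertex set $Q^{2\beta}$ and an arc from $(x_1,\dots,x_{2\beta})$ to $(x_2,\dots,x_{2\beta},a)$ for every $a\in Q$.

\smallskip
This digraph is strongly connected. Map each vertex of the cycle to its successor, and every other vertex to the next vertex on a shortest path to the cycle. We obtain a system of the form
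\[
\chi_0(x)=(x_2,\dots,x_{2\beta},c(x)),
\]
all of whose periodic points have least period $K\beta$. Its interaction graph has $2\beta$ vertices and fewer than $4\beta$ arcs.

\smallskip
Subdivide each arc of this interaction graph, loops included. On the arc from $u$ to $v$, the new component copies $u$, and $v$ reads it in place of $u$. The resulting system $\chi$ has at most $6\beta$ components. Its interaction graph is thin, as we see by listing the old components first. Moreover, $\chi^2$ acts on the old components as $\chi_0$. So if $\chi^i(x)=x$, then $\chi_0^i$ fixes the old part of $x$, and $K$ divides $i$.

\smallskip
Choose one point on each periodic orbit of $\chi$, and set $\tau(x)=-i\bmod K$ if $\chi^i(x)$ is a chosen point. This is well defined because all periods are multiples of $K$, and we have $\tau(\chi(x))=\tau(x)+1$. Hence, for every $P\in\mathrm{GL}_{m+2}(\F_q)$, since $P^K$ is the identity, the bijection
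\[
(x,y)\mapsto(x,P^{-\tau(x)}y)
\]
is an isomorphism from $\chi\times P$ to $\chi\times\mathrm{id}$, where $\mathrm{id}$ is the identity of $Q^{m+2}$.

\smallskip
\BF{Step 2: the completion.} Let $a_1=m^2$, and let $a_j=\lfloor m/(j-1)\rfloor$ for $2\leq j\leq m+1$. Let $\Sigma$ be the product of $a_j$ copies of $\sigma_j$ over all $1\leq j\leq m+1$. It has $\sum_j ja_j\leq 3m^2$ components. We set
\[
\theta_m=\chi\times\mathrm{id}\times\Sigma.
\]

Let $L$ be as in the statement. By the Fitting decomposition and the Jordan form of nilpotent maps, $L$ is isomorphic to the product of some shifts and an invertible linear map $L'$ on a space of dimension $d\leq m$. Since $\sigma_j$ has rank $j-1$, no shift of length more than $m+1$ occurs, and $\sigma_j$ occurs at most $a_j$ times for $2\leq j\leq m+1$. By the bound on the dimension, $\sigma_1$ occurs at most $a_1$ times.

\smallskip
Let $\kappa$ be the product of three systems: the shifts of $\Sigma$ that are missing from $L$, the cyclic permutation $R$ of $m+2-d\geq 2$ components, and $\chi$. Since $L'\times R$ is an invertible linear map in dimension $m+2$, Step~1 shows that $L\times\kappa$ is isomorphic to $\theta_m$. Paths and cycles of length at least two are thin, and so is a disjoint union of thin digraphs. Finally, the number of components of $\kappa$ is at most
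\[
3m^2+(m+2)+6\beta=15m^2+49m+68\leq 16m^2.\qedhere
\]
\end{proof}

\section{Paths as obstructions}\label{sec:paths}

In this section $q=2$. We say that \BF{$\sigma_j$ divides $f$} if $f$ is isomorphic to $\sigma_j\times g$ for some map $g$. Factorization of finite dynamical systems is not unique in general, so a system divisible by each of $\sigma_1,\dots,\sigma_m$ is not obviously divisible by their product. We show that it is nevertheless at least as large as this product. As is usual in the study of such factorizations \cite{NG24}, we look at the iterated pre-images of the periodic points.

\begin{lemma}\label{lem:shifts}
If each of $\sigma_1,\dots,\sigma_m$ divides a Boolean network $f$ with $n$ components, then
\[
n\geq m(m+1)/2.
\]
\end{lemma}

\begin{proof}[{\bf Proof}]
Let $\nu_k(y)$ be the number of pre-images of $y$ under $f^k$, so that $\nu_0(y)=1$. Let $x$ be a periodic point of $f$, and let $x'$ be its periodic pre-image. For $0\leq j\leq m$, set
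\[
A_j=\{y\in f^{-1}(x)\mid \nu_k(y)=\nu_k(x')\text{ for all }0\leq k\leq j\}.
\]
Then $x'\in A_m\subseteq\dots\subseteq A_0$. We claim that $|A_{j-1}|\geq 2|A_j|$ for $1\leq j\leq m$.

\smallskip
The claim is invariant under isomorphism, so for a given $j$ we may suppose that $f=\sigma_j\times g$. Let $y\in A_j$. Since $x'$ is periodic, $\nu_j(y)=\nu_j(x')>0$. The $j$th iterate of $\sigma_j$ is zero, so $y=(0,z)$ for some $z$. Let $e=(0,\dots,0,1)\in\{0,1\}^j$ and $\hat y=(e,z)$. Since $\sigma_j(e)=0$, we have $f(\hat y)=x$. For $k\leq j-1$, the vector $e$ is in the image of the $k$th iterate of $\sigma_j$. This iterate is linear, so $e$ and $0$ have equally many pre-images under it, and thus $\nu_k(\hat y)=\nu_k(y)$. Hence $\hat y\in A_{j-1}$. Also $\hat y\notin A_j$, because $e\neq 0$. As $y\mapsto\hat y$ is injective, the claim follows.

\smallskip
We deduce that $|A_{j-1}|\geq 2^{m-j+1}$, and so
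\[
\nu_j(x)=\sum_{y\in f^{-1}(x)}\nu_{j-1}(y)\geq 2^{m-j+1}\,\nu_{j-1}(x').
\]
This holds for every periodic point $x$ and every $1\leq j\leq m$. Applying it for $j=m,\dots,1$, while moving backward along a periodic orbit, we obtain $2^n\geq\nu_m(x)\geq 2^{1+2+\dots+m}$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:paths}}]
A Boolean network whose interaction graph is the path $1\to\dots\to j$ has a constant first component, and each other component copies or negates the previous one. It is therefore of the form $x\mapsto\sigma_j(x)+a$ over $\F_2$. It has a fixed point, and translation by this point is an isomorphism with $\sigma_j$. Consequently, if a digraph having the $j$-vertex path as a connected component produces $f$, then $\sigma_j$ divides $f$. For $m=\lceil\sqrt{2n}\,\rceil$ we have $m(m+1)/2>n$, so by Lemma~\ref{lem:shifts} this cannot happen for all $1\leq j\leq m$.
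\end{proof}

\begin{thebibliography}{10}

\bibitem{BPPR23}
F.~Bridoux, K.~Perrot, A.~Picard~Marchetto, and A.~Richard.
\newblock Interaction graphs of isomorphic automata networks {I}: complete digraph and minimum in-degree.
\newblock {\em Journal of Computer and System Sciences}, 138:103458, 2023.

\bibitem{BPR24}
F.~Bridoux, A.~Picard~Marchetto, and A.~Richard.
\newblock Interaction graphs of isomorphic automata networks {II}: universal dynamics.
\newblock arXiv:2409.08041, 2024.

\bibitem{G20}
M.~Gadouleau.
\newblock On the influence of the interaction graph on a finite dynamical system.
\newblock {\em Natural Computing}, 19:15--28, 2020.

\bibitem{GR16}
M.~Gadouleau and A.~Richard.
\newblock Simple dynamics on graphs.
\newblock {\em Theoretical Computer Science}, 628:62--77, 2016.

\bibitem{G67}
S.~W. Golomb.
\newblock {\em Shift Register Sequences}.
\newblock Holden-Day, 1967.

\bibitem{H63}
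W.~Hoeffding.
\newblock Probability inequalities for sums of bounded random variables.
\newblock {\em Journal of the American Statistical Association}, 58:13--30, 1963.

\bibitem{K69}
S.~A. Kauffman.
\newblock Metabolic stability and epigenesis in randomly constructed genetic nets.
\newblock {\em Journal of Theoretical Biology}, 22:437--467, 1969.

\bibitem{NG24}
\'E.~Naquin and M.~Gadouleau.
\newblock Factorisation in the semiring of finite dynamical systems.
\newblock {\em Theoretical Computer Science}, 998:114509, 2024.

\bibitem{R19}
A.~Richard.
\newblock Nilpotent dynamics on signed interaction graphs and weak converses of {T}homas' rules.
\newblock {\em Discrete Applied Mathematics}, 267:160--175, 2019.

\bibitem{T73}
R.~Thomas.
\newblock {B}oolean formalization of genetic control circuits.
\newblock {\em Journal of Theoretical Biology}, 42(3):563--585, 1973.

\end{thebibliography}

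\end{document}
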